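\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\bd}{\mathbf d}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\title{Invertible Mappings of Nonlinear PDEs to Linear PDEs\\ Through a Count of Conservation Laws}
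\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Necessary and sufficient conditions for linearization are given that make no assumption on the form of the conservation law multipliers. If the characteristic polynomial of a determined analytic system has no linear factor, then its conservation laws of bounded order depend on as many arbitrary functions as its solutions exactly when a generalized hodograph transformation linearizes it. For every such scalar equation, and for a wide class of systems, this is equivalent to linearization by a contact or point transformation. Examples show that for systems in general it is not.
\end{abstract}

\section{Introduction}

Kumei and Bluman \cite{KB} used point and contact symmetries to characterize the nonlinear partial differential equations (PDEs) that can be mapped invertibly to linear ones. Following \cite{BD,W}, Anco, Bluman and Wolf \cite{ABW} obtained the counterpart for conservation laws. Their criterion requires multipliers of the form
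\begin{equation}\label{abw}
\Lambda=E[u]\,v(X[u]),
\end{equation}
where $E$ is an invertible matrix, $X$ is a set of new independent variables, and $v$ is the general solution of a linear system. The mapping is then read off from a conservation law identity. Hydon and King \cite{HK} have since developed such identities for general families of conservation laws depending on functions. In these results the family must first be found and its form recognized.

It is pointed out in \cite[Section 5]{ABW} that a linearizable system must have a space of multipliers of the right size, and that this size can be computed without solving the determining equations. The analogous comparison for symmetries is a preliminary necessary test in the algorithm of \cite{MRH}. For second-order parabolic equations in two independent variables, a count of conservation laws is known to be sufficient as well \cite{BG,PS}.

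In this paper we determine what the count detects for a system of $m$ PDEs of order $k$ in $n$ independent variables whose characteristic polynomial $P$ has no linear factor. The general solution of such a system depends on $mk$ functions of $n-1$ variables. We prove the following.
\begin{enumerate}
\item The multipliers of some bounded order depend on $mk$ functions of $n-1$ variables if and only if the system is linearized by a generalized hodograph transformation. If $P$ is irreducible, one such function is enough. The condition can also be decided by linear algebra alone (Theorem~\ref{main}).
\item For scalar equations, with arbitrary multiplicities in $P$, these conditions are equivalent to linearization by a contact transformation (Theorem~\ref{scalar}).
\item For systems with a semisimple symbol and a normal characteristic cone, they are equivalent to linearization by a point transformation (Theorem~\ref{system}). Neither of these two assumptions can be dropped.
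\end{enumerate}
When $P$ has linear factors the count is not sufficient for linearization by a contact transformation. Theorem~\ref{general} gives a criterion for hodograph linearization that holds for every $P$.

To fix notation, let $\bR$ be an analytic system in Cauchy--Kovalevskaya form,
\begin{equation}\label{sys}
G^\nu=\partial_1^ku^\nu-F^\nu(x,u,\dots,\partial_x^ku)=0,\qquad \nu=1,\dots,m,
\end{equation}
where $n\ge2$ and $F$ does not involve $\partial_1^ku$. Its linearization operator, symbol and characteristic polynomial are
\[
\ell=\sum_{|I|\le k}G_{u_I}D^I,\qquad \sigma(\eta)=\sum_{|I|=k}G_{u_I}\eta^I,\qquad P=\det\sigma ,
\]
with $I$ a multi-index. Any system of $m$ equations of order $k$ for $m$ unknowns with $P\neq0$ takes the form \eqref{sys} locally, after a linear change of $x$.

The infinite prolongation $\cE$ of $\bR$ has coordinates $x$ and $u_I$ with $I_1<k$. Let $\cO$ be the ring of germs, at a base point of $\cE$, of analytic functions of finitely many coordinates, and let $K$ be its field of fractions. Factors of $P$ are taken over the algebraic closure $\bar K$, so they are its complex factors at generic points. The system may be real or complex. All statements are local and generic: we may move the base point slightly to avoid the zeros of finitely many nonzero functions. Two conditions are called equivalent if each, holding at one point, implies the other at generic nearby points.

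Section two relates multipliers, connections and hodograph transformations for an arbitrary symbol. Section three proves the counting criteria and lists the computational steps. Examples are given in section four, and section five contains closing remarks.

\section{Use of Connections to Construct Linearizations}

Let $\cD=K[D_1,\dots,D_n]$ be the ring of total differential operators. Tensor products are over $K$, and the $D_i$ act on them by the Leibniz rule. The exterior derivative on $\cE$ splits as $d=dx_i\wedge D_i+\delta$, where the vertical part $\delta$ commutes with each $D_i$.

The contact forms make up the $\cD$-module $\Omega$ generated by $\theta=\delta u$ subject to $\ell\theta=0$. Let $\cM$ be the $\cD$-module generated by $\lambda=(\lambda_1,\dots,\lambda_m)$ subject to $\ell^*\lambda=0$. The components of $\theta_I=D^I\theta$ and of $D^I\lambda$, with $I_1<k$, are $K$-bases of these modules. The elements of order at most $s$ form $\Omega_s$ and $\cM_s$. A tensor product of such modules is filtered by \emph{total degree}, the sum of the orders in the factors.

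The graded modules $\sM=\gr\Omega$ and $\gr\cM$ are presented over $K[\eta]$ by $\sigma$ and its transpose. They are therefore Cohen--Macaulay, and their associated primes are generated by the irreducible factors of $P$. The \emph{dimension} of a finitely generated $\cD$-module is that of the support of its graded module.

A \emph{multiplier} is a vector $\Lambda$ such that $\Lambda\cdot G$ is a total divergence. We identify multipliers that agree on $\cE$. They then correspond bijectively to conservation laws \cite{O}, and they satisfy $\ell^*\Lambda=0$. Let $V_r$ be the space of multipliers of order at most $r$.

Let $V$ be any space of solutions of $\ell^*\Lambda=0$ of bounded order. Let $\cH$ be the $\cD$-module of linear maps $V\to K$ whose values depend on a common finite set of coordinates. Sending $\lambda_\nu$ to the map $\Lambda\mapsto\Lambda_\nu$ defines a homomorphism $\cM\to\cH$. Denote its image by $\cN^0$.

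\begin{definition}
Let $h_V(s)$ be the $K$-dimension of the image of $\cM_s$ in $\cH$. Let $H_V(s)$ be the $K$-dimension of the span in $\cH$ of all partial derivatives of $\lambda$ of order at most $s$ with respect to the coordinates of $\cE$. Write
\[
h_V(s)=c(V)\,\frac{s^{n-1}}{(n-1)!}+O(s^{n-2}).
\]
We say that $V$ \emph{depends on $c(V)$ functions of $n-1$ variables}. It is \emph{complete} if $\cM\to\cH$ is injective, and \emph{closed} if $\delta\lambda\in(\Omega\otimes\cN^0)^m$.
\end{definition}

Thus $h_V$ counts the independent Taylor coefficients of the multipliers along a generic solution. The function $H_V$ counts them with respect to all arguments; for $V=V_r$ it is generically the Hilbert function of the determining equations. Closedness means that each $\partial\Lambda/\partial u_I$ is a fixed linear expression in total derivatives of $\Lambda$. The multipliers \eqref{abw} of a linearizable system form a complete closed space.

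The module $\gr\cM$ has multiplicity $mk$, and each of its nonzero submodules has multiplicity at least the degree of some irreducible factor of $P$. Applied to the kernel of $\cM\to\cH$, this gives
\begin{equation}\label{count}
\begin{array}{l}
c(V)\le mk,\ \text{with equality if and only if $V$ is complete;}\\
c(V)\in\{0,mk\}\ \text{if $P$ is irreducible.}
\end{array}
\end{equation}

The next definition is modelled on Tsarev's generalized hodograph method \cite{Ts}, in which solutions of a nonlinear system arise as zero sets of solutions of a linear one.

\begin{definition}
Consider an analytic linear system, possibly overdetermined and inhomogeneous, for functions $w$ of $N\ge n$ variables $X$. Over generic $X$ its infinite prolongation $\cL$ is an affine bundle. Let $\cS\subset\cL$ be given by $w^1=\dots=w^{N-n}=0$, near a point where these components have Jacobian of rank $N-n$. The contact forms of $\cL$ restrict to $\cS$. We call $\bR$ \emph{hodograph linearizable} if there is an analytic isomorphism from $\cE$ to such an $\cS$ that identifies the contact forms.
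\end{definition}

The zero set of $w^1,\dots,w^{N-n}$ then yields a solution of $\bR$, and at the level of Taylor series this correspondence is bijective. Linearization by a point or contact transformation is a special case, with $N=n$.

A \emph{connection} on a $\cD$-module $\cF$ is an additive map $\nabla:\cF\to\Omega\otimes\cF$ that commutes with the $D_i$ and satisfies $\nabla(fs)=\delta f\otimes s+f\nabla s$. It is \emph{flat} if $\nabla^2:\cF\to\bigwedge^2\Omega\otimes\cF$ vanishes. In that case $\bd=dx_i\otimes D_i+\nabla$ is a flat connection in all directions on $\cE$. For example, $\delta$ is a flat connection on $\cH$.

Connections on $\Omega$ and on $\cM$ correspond, through $\Gamma=\nabla\theta$ and $\Theta=\nabla\lambda$, to solutions of
\begin{align}
\ell\,\Gamma&=-(\delta\ell)\theta, &\Gamma&\in(\Omega\otimes\Omega)^m,\label{Gam}\\
\ell^*\Theta&=-(\delta\ell^*)\lambda, &\Theta&\in(\Omega\otimes\cM)^m.\label{The}
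\end{align}
Here $\delta$ acts on the coefficients of an operator and produces the first factor. So $(\delta\ell)\theta=\sum G_{u_Ju_I}\theta_J\otimes\theta_I$ is the Hessian of $G$.

A connection on $\Omega$ is \emph{symmetric} if each $\Gamma^\nu$ is a symmetric tensor. Equivalently, the alternation of $\nabla\omega$ is $\delta\omega$ for all $\omega\in\Omega$. A solution of $\ell^*\Lambda=0$ is \emph{parallel} if $\delta\Lambda$ is obtained from $\Theta$ by substituting $\Lambda$ for $\lambda$.

\begin{lemma}\label{dual}
Connections on $\Omega$ and on $\cM$ are in a bijection that preserves flatness. A complete space of parallel solutions consists of multipliers if and only if the corresponding connection on $\Omega$ is symmetric.
\end{lemma}

\begin{proof}
Write $\bR$ as an evolution system in $x_1$ for $U=(u,\partial_1u,\dots,\partial_1^{k-1}u)$. Then $\vartheta=\delta U$ is a basis of $\Omega$ over $\cD'=K[D_2,\dots,D_n]$, and $D_1\vartheta=L\vartheta$ for a matrix $L$ over $\cD'$. Elimination in the adjoint evolution system shows that $\cM$ has a $\cD'$-basis $\psi$, with last block $\lambda$, such that $D_1\psi=-L^*\psi$.

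A connection on $\Omega$ is given by $\nabla\vartheta=A\vartheta$, where $A$ is a matrix over $\Omega\otimes\cD'$ whose coefficients satisfy
\[
D_1A=\delta L+LA-AL .
\]
It is flat if and only if $\delta A=A\wedge A$. Taking formal adjoints shows that both equations are invariant under $(L,A)\mapsto(-L^*,-A^*)$. So $\nabla\psi=-A^*\psi$ gives the bijection.

Let $\Psi$ be the value of $\psi$ on a parallel solution $\Lambda$. Then $\Lambda$ is a multiplier if and only if the Fr\'echet derivative $\Psi'$ is self-adjoint \cite{AB,O}. Modulo divergences in $x_2,\dots,x_n$, and with a sum over components,
\[
\Psi'\vartheta\otimes\vartheta=-(A^*\Psi)\otimes\vartheta\equiv-\Psi\cdot\nabla\vartheta .
\]
Subtracting the transposed identity gives $(\Psi'-\Psi'^*)\vartheta\otimes\vartheta\equiv-\Psi\cdot Y$, where $Y$ is $\nabla\vartheta$ minus its transpose. An expression $\omega\otimes\vartheta$ is a divergence only if $\omega=0$. Hence $Y=0$ implies $\Psi'=\Psi'^*$.

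Conversely, integration by parts gives $\Psi\cdot Y\equiv B(\Psi)\otimes\vartheta$ for a linear operator $B$ in $D_2,\dots,D_n$. If $B$ vanishes on a complete space, then $B=0$. Then $\psi\cdot Y$ is a divergence identically in $\psi$, so $Y=0$.
\end{proof}

Given a flat symmetric connection on $\Omega$, put $\hat\Omega=K\oplus\Omega$, give $1$ the order $-1$, and set
\begin{equation}\label{hat}
\hat\nabla(f+\omega)=(\delta f-\omega)\otimes1+\nabla\omega .
\end{equation}
This connection is flat, because the alternation of $\nabla\omega$ is $\delta\omega$.

Now let $\cF$ be $\cM$ or $\hat\Omega$, with a flat connection, and let $g$ be $\lambda$ or $\theta$ respectively. Choose $R\ge k$ bounding the total degree of $\nabla g$ and the order of its coefficients. Let $X=(X_1,\dots,X_N)$ consist of $x$ and the coordinates $u_I$ with $|I|\le R$, and call the other coordinates \emph{high}. Write $\cO_X$ for the analytic germs in $X$, and $\partial_j$ for the $\bd$-derivative along $\partial/\partial X_j$.

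\begin{lemma}\label{descent}
The elements of $\cF$ with analytic coefficients that are parallel in all high directions form a free $\cO_X$-module $\cP$. It has a basis $s_I=D^Ig+(\text{lower order})$, $I_1<k$, together with $1$ if $\cF=\hat\Omega$. It is generated over $\cO_X[\partial_1,\dots,\partial_N]$ by $g$ (and $1$).
\end{lemma}

\begin{proof}
The element $\nabla D^Ig=D^I\nabla g$ has total degree at most $|I|+R$. So the derivative in a high direction kills $g$ and takes $D^Ig$ to an element of lower order, with coefficients polynomial in the high coordinates. By flatness, successive quadratures give a unique $s_I$ that is parallel in the high directions and equals $D^Ig$ on the slice where the high coordinates have their base values. These elements (and $1$) are a basis of $\cF$, and hence of $\cP$.

The $\partial_j$ preserve $\cP$ by flatness. The $\cO$-span of the submodule generated by $g$ (and $1$) is stable under the $D_i$, so it contains every $s_I$. Restricting to the slice shows that this submodule is $\cP$.
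\end{proof}

Since $\cO_X[\partial]$ is Noetherian, $\cP$ is the module of a finite linear system of PDEs in the variables $X$.

\begin{theorem}[Linearization conditions for an arbitrary symbol]\label{general}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\bR$ has a complete closed space of multipliers.
\item[(ii)] $\Omega$ has a flat symmetric connection.
\item[(iii)] $\bR$ is hodograph linearizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The flat connection $\delta$ on $\cH$ restricts to $\cN^0=\cM$, and the given multipliers are parallel. Apply Lemma~\ref{dual}.

(ii)$\Rightarrow$(i). Apply Lemma~\ref{descent} to the dual connection on $\cM$. By Riquier's theorem \cite{R}, at a generic point the linear system $\cP$ has analytic solutions with any finite set of parametric derivatives prescribed. Each solution extends $K$-linearly to a map $\cM\to K$ that commutes with the $D_i$ and takes $\nabla$ to $\delta$. So it gives a parallel solution $\Lambda(X)$. The parametric derivatives are a $K$-basis of $\cM$, so these solutions form a complete space. It is closed, and it consists of multipliers by Lemma~\ref{dual}.

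(ii)$\Rightarrow$(iii). Apply Lemma~\ref{descent} to $\hat\Omega$. Take as unknowns $w$ the $N-n$ components of the $s_I$ with $|I|\le R$. They span the components of $\theta$, so together with $1$ they generate $\cP$. The relations among their derivatives and $1$ form an inhomogeneous linear system. Its prolongation $\cL$ has coordinates $X$ and all the $s_I$, and contact forms $ds-(\partial_js)\,dX_j$ for $s\in\cP$.

Write $s_I=W_I+\omega_I$, with $W_I$ a function and $\omega_I=\theta_I+(\text{lower order})$ a contact form. Define $\iota:\cE\to\cL$ by $\iota^*X=X$ and $\iota^*s_I=W_I$. The $K$-component of the identity $\bd s_I=dX_j\otimes\partial_js_I$ is, by \eqref{hat},
\[
\iota^*\big(ds_I-(\partial_js_I)\,dX_j\big)=\omega_I .
\]
So $\iota^*$ takes a basis of contact forms to a basis of contact forms. Also $Z(W_I)=\omega_I(Z)$ for every high coordinate field $Z$. For $|I|\le R$ this gives $W_I=0$, since $W_I$ vanishes on the slice. For $|I|>R$ it gives
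\[
W_I=u_I+(\text{a function of coordinates of lower order}).
\]
Hence $\iota$ is an isomorphism onto $\{w=0\}$. The rank condition holds because the $\omega_I$ with $|I|\le R$ are independent.

(iii)$\Rightarrow$(ii). For an affine function $s$ on $\cL$ put $\theta_s=ds-(\partial_js)\,dX_j$. By the rank condition, the $\theta_s$ of the parametric derivatives restrict to a basis of $\Omega$. The formula
\begin{equation}\label{pull}
\bd\theta_s=dX_j\otimes\theta_{\partial_js}
\end{equation}
defines a flat connection in all directions, and the alternation of $\bd\omega$ is $d\omega$. Contracting with $D_i$ shows that the $\bd$-derivative along $D_i$ is the usual action of $D_i$. So the vertical part of $\bd$ is a flat symmetric connection on $\Omega$.
\end{proof}

\section{Use of a Count of Conservation Laws to Construct Linearizations}

Throughout this section \emph{$P$ has no linear factor}. In particular $n\ge3$.

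\subsection{Necessary and Sufficient Linearization Conditions}

We show that closedness can be dropped from Theorem~\ref{general}. The first part of the next lemma is a symbol argument of the kind used by Tsujishita \cite{Tj}. In $\sM\otimes\sM$ we write $\eta'$ for the variable of the first factor and $\eta$ for that of the second.

\begin{lemma}\label{inj}
Let $\cF$ be any $\cD$-module.
\begin{enumerate}
\item[(i)] The operators $\ell$ and $\ell^*$ are injective on $(\Omega\otimes\Omega\otimes\cF)^m$. On $(\Omega\otimes\Omega)^m$ and $(\Omega\otimes\cM)^m$ they raise the total degree by exactly $k$.
\item[(ii)] If $\Theta\in(\Omega\otimes\cF)^m$ and $\ell^*\Theta=0$, then the coefficients of $\Theta$ generate a submodule of $\cF$ of dimension at most $n-3$.
\item[(iii)] If $\dim\cQ\le n-3$, then $\Ext^1_\cD(\cQ,\cM)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter by the total degree in the first two factors. On leading parts the operators act by $\sigma(\eta+\eta')$, up to sign and transposition. So it suffices to show that $P(\eta+\eta')$ is not a zero divisor on the product of the two graded modules. This product is Cohen--Macaulay. Over $\bar K$ its associated varieties are the products $C_1\times C_2$ of components of $\{P=0\}$. Since $C_1$ is not a hyperplane, there are smooth points of $C_1$ and $C_2$ with different tangent hyperplanes. Hence $C_1+C_2$ is dense, and $P$ does not vanish on it.

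(ii) Write $\Theta=\sum\theta_I\otimes f_I$. Filter the submodule $\cF'$ generated by the $f_I$ by giving $f_I$ the weight $-|I|$. Let $\zeta\in\bar K^n$ lie in the support of $\gr\cF'$. Take the part of total degree $k$ in $\ell^*\Theta=0$, and apply a nonzero functional on the fibre of $\gr\cF'$ at $\zeta$. This gives a nonzero element of $(\sM\otimes\bar K)^m$ killed by $\sigma^{\top}(\eta+\zeta)$.

Therefore $P(\eta+\zeta)$ and $P(\eta)$ have a common factor. Comparing leading terms gives $Q(\eta+\zeta)=Q(\eta)$ for an irreducible factor $Q$ of $P$. The translations preserving $Q$ form a linear subspace. Its codimension is at least three, since a form in two variables splits into linear factors.

(iii) We use the standard fact that $\Ext^j_\cD(\cQ,\cD)=0$ for $j<n-\dim\cQ$ \cite[Chapter 2]{Bj}. The resolution $0\to\cD^m\to\cD^m\to\cM\to0$ places $\Ext^1(\cQ,\cM)$ between $\Ext^1(\cQ,\cD)^m$ and $\Ext^2(\cQ,\cD)^m$, and both vanish.
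\end{proof}

Given $V$, let $\cN\subset\cH$ be the $\cD$-module generated by $\lambda$ and all the $\partial\lambda/\partial u_I$. Applying $\delta$ to $\ell^*\lambda=0$ gives
\begin{equation}\label{dl}
\ell^*(\delta\lambda)=-(\delta\ell^*)\lambda\quad\text{in }(\Omega\otimes\cN)^m .
\end{equation}
The right side lies in $(\Omega\otimes\cN^0)^m$. So Lemma~\ref{inj}(ii) gives
\begin{equation}\label{small}
\dim\cN/\cN^0\le n-3 .
\end{equation}

\begin{prop}\label{size}
For every $V$ of bounded order, $H_V(s)=O(s^{n-1})$. Moreover, $H_V(s)=O(s^{n-2})$ if and only if $c(V)=0$.
\end{prop}

\begin{proof}
The map $\beta:\cN\to\Omega\otimes\cH/\cN$ induced by $\delta$ is $\cD$-linear and vanishes on $\cN^0$. Applying $1\otimes\beta$ to \eqref{dl} and using Lemma~\ref{inj}(i) gives $(1\otimes\beta)\delta\lambda=0$. So $\beta$ vanishes on all the generators of $\cN$, and $\cN$ is stable under all partial derivatives.

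Filter $\cN$ by the order of total derivatives of its generators. Since $\delta$ commutes with the $D_i$, each partial derivative raises this filtration by at most a fixed amount $b$. Thus $h_V(s)\le H_V(s)\le\dim_K\cN_{bs}$, and \eqref{small} gives both claims.
\end{proof}

\begin{theorem}[Necessary and sufficient conditions for a linearization]\label{main}
If $P$ has no linear factor, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $r$, the multipliers of order at most $r$ depend on $mk$ functions of $n-1$ variables.
\item[(b)] Equation \eqref{Gam} has a solution $\Gamma$.
\item[(c)] $\bR$ is hodograph linearizable.
\end{enumerate}
When they hold, one can take $r=k$, and $\Gamma$ is unique and defines a flat symmetric connection. If $P$ is irreducible, they are also equivalent to
\begin{enumerate}
\item[(a$'$)] For some $r$, $H_{V_r}(s)$ is not $O(s^{n-2})$.
\end{enumerate}
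\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By \eqref{count}, $\cN^0=\cM$. By \eqref{small} and Lemma~\ref{inj}(iii), there is a $\cD$-linear projection $\cN\to\cM$. Applying it to \eqref{dl} gives a solution of \eqref{The}, and Lemma~\ref{dual} gives a solution of \eqref{Gam}.

(b)$\Rightarrow$(c). Uniqueness follows from Lemma~\ref{inj}(i). The Hessian $(\delta\ell)\theta$ is symmetric, so $\Gamma$ is symmetric by uniqueness. The curvature is $\cD$-linear, so $\ell\,\nabla^2\theta=0$, and $\nabla^2\theta=0$ by the same lemma. Now apply Theorem~\ref{general}.

(c)$\Rightarrow$(a). Theorem~\ref{general} gives a complete space of parallel multipliers. The right side of \eqref{The} has total degree at most $2k$, so $\Theta$ has total degree at most $k$. Hence these multipliers have order at most $k$.

The statement about (a$'$) follows from \eqref{count} and Proposition~\ref{size}.
\end{proof}

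\subsection{Point and Contact Transformations}

Call $\Gamma$ \emph{classical} if
\begin{equation}\label{classical}
\Gamma^\nu\equiv\omega^i\otimes D_i\theta^\nu\pmod{\Omega\otimes\Omega_0},\qquad\nu=1,\dots,m,
\end{equation}
for forms $\omega^i$ independent of $\nu$, with $\omega^i\in\Omega_1$ if $m=1$ and $\omega^i\in\Omega_0$ if $m\ge2$.

\begin{prop}\label{pc}
$\bR$ is linearizable by a contact transformation ($m=1$) or a point transformation ($m\ge2$) if and only if \eqref{Gam} has a classical solution.
\end{prop}

\begin{proof}
If such a transformation exists, the forms $\theta_w$ are a basis of $\Omega_0$, and \eqref{pull} gives \eqref{classical}.

Conversely, put $\pi^i=dx_i+\omega^i$. Then $\bd\theta\equiv\pi^i\otimes D_i\theta$, modulo terms whose second factor is in $\Omega_0$. The $D_i\theta^1$ are independent modulo $\Omega_0$, because no nonzero linear form is a zero divisor on $\sM$. So $\bd^2\theta=0$ gives $d\pi^i\equiv0$ modulo $\pi$. By the Frobenius theorem the $\pi^i$ span the differentials of $n$ functions $X_j$, with $\det(D_iX_j)\ne0$. Let $\tilde D_j$ be the total derivatives with respect to $X$.

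The space $\Omega_0$ is preserved by $\bd$ along the leaves $X=\mathrm{const}$. So it has a basis $\phi$ that is parallel along them, that is, $\bd\phi=dX_j\otimes\tilde D_j\phi$. By flatness, all the $\tilde D^J\phi$ are parallel along the leaves. By symmetry, $d\phi\equiv0$ modulo $dX$. Hence there are functions $W$ such that, with $W_J=\tilde D^JW$,
\[
\phi=dW-W_j\,dX_j,\qquad \tilde D^J\phi\equiv dW_J\pmod{dX}.
\]
The components of the $\tilde D^J\phi$ with $|J|\le k$ span $\Omega_k$, so they satisfy exactly $m$ independent linear relations. Since they are parallel along the leaves, the relations in reduced echelon form have coefficients depending only on $X$. We obtain $m$ independent linear equations $\sum b_J(X)W_J=b(X)$ on $\cE$.

If $m\ge2$, then $dX,dW$ span the same space as $dx,du$, so $(X,W)$ is a point transformation. If $m=1$, then $k\ge2$, and $dX,dW,dW_j$ lie in the span of $dx$ and $\Omega_1$. So $X,W,W_j$ are functions of $(x,u,\partial_xu)$. They define a contact transformation, since $\phi$ is a nonzero multiple of $\theta$. In either case the $k$th prolongation maps $\bR$ into the linear system. Both have codimension $m$, so locally it maps one onto the other.
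\end{proof}

In the next two proofs we extend scalars to $\bar K$. The derivations $D_i$ and $\delta$ extend uniquely.

\begin{theorem}[Linearization of scalar equations]\label{scalar}
Let $m=1$, and suppose that $P$ has no linear factor. Then $\bR$ is linearizable by a contact transformation if and only if its multipliers of some bounded order depend on $k$ functions of $n-1$ variables.
\end{theorem}

\begin{proof}
We must show that a solution $\Gamma\neq0$ of \eqref{Gam} lies in $\Omega_1\otimes\Omega_1$. Here $\sM=\bar K[\eta]/(P)$. Let $t$ be the total degree of $\Gamma$, and let $\gamma=\sum\gamma_j$ be its leading part, where $\gamma_j$ has degree $j$ in $\eta$. Let $p$ be the largest $j$ with $\gamma_j\ne0$. If $p\le1$, the claim follows from symmetry. We assume $p\ge2$ and derive a contradiction.

\emph{Step 1: expansion along a factor of $P$.} By Lemma~\ref{inj}(i), $(\delta\ell)\theta$ has total degree $t+k$. Its order in the second factor is at most $k$, and its part of order $k$ is $\delta P$. So $\delta P$ has coefficients in $\Omega_t$. Write $\dot P$ for its class modulo $\Omega_{t-1}$. Then
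\begin{equation}\label{top}
\begin{array}{l}
P(\eta+\eta')\gamma\ \text{has no terms of degree greater than $k$ in $\eta$,}\\
\text{and its part of degree $k$ in $\eta$ is }-\dot P .
\end{array}
\end{equation}

Choose an irreducible factor $Q$ of $P$, monic in $\eta_1$ and of multiplicity $e$, such that $\gamma_p\not\equiv0$ modulo $Q(\eta)^e$. Work modulo $Q(\eta)^e$. Let $\rho$ be the least integer such that $Q(\eta)^{j-\rho}$ divides $\gamma_j$ for all $j>\rho$. Since $\deg Q\ge2$, we have $\rho\ge p/2$. For $0\le i<e$ write $\gamma_{\rho+i}=Q(\eta)^if_i$, with $f_i$ taken modulo $Q(\eta)$. Then $f(y)=\sum f_iy^i$ is nonzero, and comparison of degrees in $\eta$ gives
\begin{equation}\label{degf}
\deg f\le\min\big(e-1,\ \rho/(\deg Q-1)\big).
\end{equation}

Put $\tau=\sum\eta'_i\,\partial Q(\eta)/\partial\eta_i$. At a smooth point $\eta$ of $\{Q=0\}$ it is a nonzero linear form in $\eta'$. So $\tau$ is not a zero divisor modulo $Q(\eta)$ and any divisor of $P(\eta')$.

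Give weight one to $Q(\eta)$ and to each $\eta'_i$. The part of $P(\eta+\eta')$ of lowest weight is $(Q+\tau)^eP/Q^e$. Hence, for $0\le i<e$, the part of $P(\eta+\eta')\gamma$ of degree $k+\rho-e+i$ in $\eta$ is congruent modulo $Q^{i+1}$ to
\begin{equation}\label{coef}
(P/Q^e)\,Q^i\cdot\big(\text{coefficient of $y^i$ in }(y+\tau)^ef(y)\big).
\end{equation}
Now $Q^{e-1}$ divides $\dot P$. So, if $\rho\ge2$, \eqref{top} shows that these coefficients vanish for $\max(0,e-\rho)\le i<e$.

\emph{Step 2: $P$ is a power of a quadratic form.} We claim that $\deg Q=2$, $\rho<e$ and $f_\rho\ne0$. For $\rho=1$ this is clear, since then $p=2$ and $Q$ divides $\gamma_2$.

For $\rho\ge2$, substitute $y=\tau z$. A nonzero polynomial divisible by $(1+z)^e$ has at least $e+1$ nonzero terms, by a Vandermonde determinant. Apply this to $(1+z)^e\sum\tau^if_iz^i$. If $\rho\ge e$, it has at most $\deg f+1\le e$ terms, which is impossible. If $\rho<e$, it has at most $e+\deg f+1-\rho$ terms. Then \eqref{degf} forces $\deg f=\rho$ and $\deg Q=2$, which proves the claim.

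In this last case the $\tau^if_i$ satisfy a linear system with rational coefficients. By the same count, every nonzero solution has nonzero first and last entries. So the solutions form a line, and
\begin{equation}\label{f0}
f_0=\kappa\tau^\rho f_\rho,\qquad \kappa\in\mathbb Q\setminus\{0\}\qquad(\rho\ge2).
\end{equation}

The claim gives $p=2\rho<k$ and $\gamma_p=f_\rho Q(\eta)^\rho$, where $f_\rho$ depends only on $\eta'$. No other factor of $P$ divides $\gamma_p$. If there were another factor, the same argument would apply to it and show that it does divide $\gamma_p$. Therefore $P=Q^e$, where $e\ge2$ and $Q$ is a quadratic form of rank at least three. Also $\delta Q$ has coefficients in $\Omega_t$, and $\dot P=eQ^{e-1}\dot Q$.

If $\rho\ge2$, then $t=p$. Indeed, by symmetry $Q(\eta')^{t-p}$ divides $\gamma_\rho$. By \eqref{f0} it then divides $f_\rho$, which is nonzero of degree $t-p$.

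If $\rho=1$, symmetry gives $t\in\{2,3,4\}$, and \eqref{top} and \eqref{coef} give
\begin{equation}\label{rho1}
\tau f_0+\dot Q\equiv-\tfrac12(e-1)\tau^2f_1\pmod{Q(\eta)} .
\end{equation}

\emph{Step 3: use of flatness.} Let $T$ be the smallest subspace of $\Omega$ with $\Gamma\in T\otimes T$. Write $\Gamma=\sum g_{ab}\,\xi^a\otimes\xi^b$, with $\xi^a$ a basis of $T$ and $(g_{ab})$ invertible. The connection is flat and symmetric, so $\nabla\Gamma\in\Omega^{\otimes3}$ is totally symmetric. It vanishes when its last two factors are reduced modulo $T$, and therefore also when its first two are. The latter reduction is that of $\sum g_{ab}\nabla\xi^a\otimes\xi^b$. Hence
\[
\nabla T\subset T\otimes\Omega+\Omega\otimes T .
\]

Contract the first factor of $\Gamma$ with a functional that vanishes on $\Omega_{t-p-1}$ and equals $1$ on $f_\rho$. This gives an element $S\theta\in T$, where $S$ is an operator of order $p$ with symbol $Q^\rho$. Modulo $\Omega\otimes\Omega_{p-1}$, the element $\nabla(S\theta)=S\Gamma+(\delta S)\theta$ has total degree at most $t+p$. Its part of that degree is
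\[
Y=Q(\eta+\eta')^\rho\gamma+\rho\,Q(\eta)^{\rho-1}\dot Q .
\]
Write $\bar T=\gr T\subset\sM$, and let $Y_j$ be the part of $Y$ of degree $j$ in $\eta$. Then
\begin{equation}\label{Y}
Y_j\in\bar T_{t+p-j}\otimes\sM_j+\sM_{t+p-j}\otimes\bar T_j\qquad(j\ge p).
\end{equation}
The weights of Step 1 give $Y_p\equiv\tau^\rho f_0+\rho\,Q^{\rho-1}\dot Q$ modulo $Q(\eta)$. By \eqref{f0} or \eqref{rho1}, $Y_p$ is therefore a nonzero constant multiple of $\tau^{2\rho}f_\rho$ modulo $Q(\eta)$. Three cases remain.
\begin{itemize}
\item $t=p$. Here $f_\rho$ is a nonzero scalar and $\bar T_p$ is spanned by $Q^\rho$. So \eqref{Y} gives $\tau^{2\rho}\equiv0$ modulo $Q(\eta)$ and $Q(\eta')$, which is false.
\item $t=3$, $p=2$. Here $T\subset\Omega_2$. Since $\Omega_0$ is one-dimensional, $\bar T_2$ is spanned by $Q$ and at most one other element. By \eqref{Y}, the quadratic forms $\tau^2f_1$ in $\eta$, for varying $\eta'$, are all proportional modulo $Q$. This is false, because a combination of two squares has rank at most two.
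\item $t=4$, $p=2$. By symmetry $\gamma$ is a nonzero multiple of $Q(\eta')Q(\eta)$. So $T\subset\Omega_3$ and $\dim\bar T_3\le1$. By \eqref{Y}, the tensor $Y_3$ has rank at most two. But $Y_3$ is a nonzero multiple of $\tau Q(\eta')Q(\eta)$, whose rank is that of $Q$, as $k\ge4$.
\end{itemize}
Thus $p\le1$. Proposition~\ref{pc} and Theorem~\ref{main} complete the proof.
\end{proof}

\begin{theorem}[Linearization of systems]\label{system}
Let $m\ge2$ and $P=Q^e$ with $\deg Q\ge2$. Suppose that
\begin{enumerate}
\item[(1)] the gradient of $Q$ vanishes on the cone $C=\{Q=0\}$ only in codimension at least two;
\item[(2)] $\sigma(\eta)$ has corank $e$ at generic points of $C$, which is automatic if $e=1$.
\end{enumerate}
Then $\bR$ is linearizable by a point transformation if and only if its multipliers of some bounded order depend on $mk$ functions of $n-1$ variables.
\end{theorem}

\begin{proof}
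By (1) and Serre's criterion, $C$ is normal. So $Q$ is irreducible and Theorem~\ref{main} applies. We must show that a solution $\Gamma$ of \eqref{Gam} is classical.

By (2), $\tilde\sigma=Q\sigma^{-1}$ is a polynomial matrix, and $\sM$ is torsion-free over $\bar K[\eta]/(Q)$. Thus an element of $\sM$ is determined by its values on pairs $(\eta,v)$, with $\eta$ generic in $C$ and $v\in\ker\sigma(\eta)$. For any derivation $\partial$, differentiating $\tilde\sigma\sigma=Q$ gives, at such a pair,
\begin{equation}\label{adj}
\tilde\sigma\,(\partial\sigma)\,v=(\partial Q)\,v .
\end{equation}

Write $\Gamma=A\theta$, where $A$ is a matrix operator with coefficients in $\Omega$ that involves only the $D^I$ with $I_1<k$. Let $p$ be its order; we may assume $p\ge1$. Equation \eqref{Gam} says that $\ell A+\delta\ell=B\ell$ for an operator $B$ of order at most $p$.

Let $a,b$ be the symbols of order $p$ of $A,B$, and let $a_1,b_1$ be those of order $p-1$. Let $q$ be minimal such that $a$ has coefficients in $\Omega_q$, and let $\bar a$ be its class modulo $\Omega_{q-1}$. At order $p+k$ we have $\sigma a=b\sigma$. So $b$ has coefficients in $\Omega_q$, and $a$ preserves $\ker\sigma$. At order $p+k-1$, modulo $\Omega_q$, we have
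\[
\sigma a_1+\eta'_i\,\frac{\partial\sigma}{\partial\eta_i}\,\bar a+\epsilon\,\delta\sigma\equiv b_1\sigma ,
\]
where $\epsilon=1$ if $p=1$ and $\epsilon=0$ otherwise. Multiply on the left by $\tilde\sigma$, apply the result to $v$, and use \eqref{adj}. With $\tau$ as before, this gives
\[
\tau\,\bar a\,v\equiv-\epsilon\,(\delta Q)\,v\pmod{\Omega_q}.
\]

Since $\tau$ is not a zero divisor and $\bar a$ is nonzero in $\sM_q\otimes\sM_p^m$, we must have $p=1$. Moreover $\bar av=g(\eta)v$, where $g$ is a rational function on $C$ with values in $\sM_q$, homogeneous of degree one. Its components are eigenvalues of polynomial matrices, so they are integral over $\bar K[\eta]/(Q)$. By normality, $g$ is linear in $\eta$.

By symmetry $q\le1$. Suppose $q=1$, and evaluate the first factor at a pair $(\eta',v')$. Symmetry gives
\[
g(\eta;\eta',v')\,v=g(\eta';\eta,v)\,v' .
\]
Fix $(\eta',v')$ with $g(\,\cdot\,;\eta',v')\ne0$. Then $\ker\sigma(\eta)$ is spanned by $v'$ for generic $\eta\in C$. So $e=1$, and $Q$ divides $\sigma(\eta)v'$. As $\deg Q=mk>k$, this forces $\sigma(\eta)v'=0$ identically, contradicting $P\ne0$. Hence $q=0$, and $\Gamma$ is classical.
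\end{proof}

Theorem~\ref{system} covers, for example, all systems $g^{ij}u^\nu_{ij}=f^\nu(x,u,\partial_xu)$ with $(g^{ij})$ of rank at least three. Combining the results gives a dichotomy for the size of the determining system.

\begin{corollary}\label{gap}
Suppose that $m=1$ and $P$ is irreducible of degree at least two, or that $e=1$ in Theorem~\ref{system}. Then either $\bR$ is linearizable by a contact or point transformation, or $H_{V_r}(s)=O(s^{n-2})$ for every $r$.
\end{corollary}

\subsection{Computational Steps}

\textbf{Step 1:} Compute $P$ and check that it has no linear factor.

\textbf{Step 2:} Solve \eqref{Gam}. Its right side has total degree at most $2k$. Divide the leading part by $\sigma(\eta+\eta')$ in $(\sM\otimes\sM)^m$, subtract $\ell$ applied to a lift of the quotient, and repeat. By Lemma~\ref{inj}(i), after at most $k+1$ divisions one either finds $\Gamma$ or meets a nonzero leading part that is not divisible. In the second case no linearization exists. This step uses only differentiation and linear algebra.

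\textbf{Step 3:} If $\Gamma$ is classical, obtain $X$ and $W$ by integrating the Frobenius systems in the proof of Proposition~\ref{pc}. Otherwise no point or contact linearization exists, and the proof of Theorem~\ref{general} gives a hodograph linearization.

\section{Examples}

\subsection{Linearization of a System with a Nodal Cubic Symbol}

Consider the following system for $u,f,g$ as functions of $(x,y,z)$:
\begin{equation}\label{fol}
\begin{array}{l}
G^0=-f_y-g_yu_z+g_zu_y=0,\\
G^1=f_x-f_yu_z+f_zu_y+g_xu_z-g_zu_x=0,\\
G^2=f_xu_z-f_zu_x-g_xu_y+g_yu_x=0 .
\end{array}
\end{equation}
At the solution $u=x$, $f=z$, $g=y$ one finds $P=\eta_2^3+\eta_3^3-\eta_1\eta_2\eta_3$. This nodal cubic is irreducible, so $P$ is irreducible at generic nearby points.

For a constant $\mu$ put $\chi=x+\mu y+\mu^2z+\mu^3u$. Expansion gives
\[
(G^0+\mu G^1+\mu^2G^2)\,dx\wedge dy\wedge dz=-d\chi\wedge\big(df\wedge(dz+\mu\,du)+dg\wedge du\big).
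\]
The right side remains exact when multiplied by any function $\Phi(\chi)$. So $\Lambda=(1,\mu,\mu^2)\Phi(\chi)$ is a multiplier. For $\Phi=\chi^j$ and varying $\mu$, these multipliers span a space of dimension $3j+3$. Thus $H_{V_0}(s)$ grows quadratically, and \eqref{fol} is hodograph linearizable by Theorem~\ref{main}.

However, no point transformation linearizes \eqref{fol}. If one did, the multipliers \eqref{abw} would give a solution $\Theta=(\omega^iD_i+\omega^0)\lambda$ of \eqref{The} with scalar $\omega^i$. Take $V=V_0$. By \eqref{dl} and Lemma~\ref{inj}(ii), the coefficients of $\delta\lambda-\Theta$ generate a module of finite dimension over $K$. One of these coefficients has the form
\[
\Lambda\mapsto\partial_u\Lambda_0-c^iD_i\Lambda_0-(\text{terms without derivatives of }\Lambda),\qquad c^i\in K,
\]
and it is killed by some monic operator in $D_x$. Apply this to $\Phi=e^{\kappa\chi}$ and take the highest power of $\kappa$. We obtain
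\[
\mu^3=c^1(1+\mu^3u_x)+c^2(\mu+\mu^3u_y)+c^3(\mu^2+\mu^3u_z)
\]
for all $\mu$, which is impossible. So assumption (1) of Theorem~\ref{system} cannot be replaced by irreducibility of $P$.

\subsection{Linearization of a Coupled Laplace System}

For $n\ge3$ consider
\[
\Delta u^1=0,\qquad \Delta u^2+2\sum_i u^1_{x_i}u^1_{x_ix_2}=0 .
\]
Here $P=(\sum\eta_i^2)^2$, but the symbol has corank one on $C$. The invertible substitution $w^1=u^1$, $w^2=u^2+u^1u^1_{x_2}$ gives two Laplace equations, so the conditions of Theorem~\ref{main} hold. The solution of \eqref{Gam} is
\[
\Gamma^1=0,\qquad \Gamma^2=-\theta^1\otimes D_2\theta^1-D_2\theta^1\otimes\theta^1 .
\]
It is not classical, so no point transformation linearizes the system. Thus assumption (2) of Theorem~\ref{system} is also needed.

\subsection{Equations That Admit No Linearization}

Let $n\ge3$, and let $\Delta'$ be the Laplacian in $x_2,\dots,x_n$. The equation $u_{x_1x_1}=\Delta'(u^2)$ has irreducible symbol and $(\delta\ell)\theta=-2\Delta'(\theta\otimes\theta)$. A solution of \eqref{Gam} would be a multiple of $\theta\otimes\theta$. The terms of degree two in $\eta$ would then give $\eta_2^2+\dots+\eta_n^2=0$ in $\sM$, which is false. Yet every harmonic function of $x_2,\dots,x_n$ is a multiplier. So the exponent $n-2$ in Corollary~\ref{gap} is sharp.

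For $\Delta(\Delta u+u^2)=0$ with $n\ge3$, the harmonic multipliers depend on two functions of $n-1$ variables. The Hessian $2\Delta(\theta\otimes\theta)$ is nonzero and has total degree $2<k$, so \eqref{Gam} has no solution. Thus (a$'$) is not sufficient when $P$ is reducible.

Finally, the Liouville equation $u_{xy}=e^u$ has the multipliers
\[
\Lambda=\varphi'(x)+\varphi(x)u_x+\psi'(y)+\psi(y)u_y .
\]
They satisfy $h_V(s)\ge2s$, so they form a complete space. As is classical, the contact symmetries of this equation come from reparametrizations of $x$ and of $y$. They contain no infinite-dimensional abelian algebra, so the equation is not contact linearizable \cite{KB}. Hence Theorem~\ref{scalar} fails if linear factors are allowed.

\section{Concluding Remarks}

For a scalar equation whose characteristic polynomial has no linear factor, the prescribed form \eqref{abw} follows from the size of the space of multipliers. For systems, the same count characterizes hodograph linearization. The system \eqref{fol} shows that this is a strictly larger class than point linearization, even for an irreducible symbol.

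Some questions remain. When $P$ is reducible, condition (a) counts multipliers along a generic solution, and we have not shown that the leading coefficients of $h_V$ and $H_V$ agree. When $P$ has linear factors, which is always the case for $n=2$, Theorem~\ref{general} applies but needs closedness as well as the count. Overdetermined systems and systems with degenerate symbol, both of which are allowed in \cite{ABW}, are not treated here.

\end{document}
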